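\documentclass[leqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lap}{\Delta_\infty^h}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ou}{\overline{u}}
\newcommand{\uu}{\underline{u}}

\begin{document}

\title{\bf The largest subsolution for homogeneous parabolic\\ equations of infinity-Laplacian type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the existence theorem of Portilheiro and V\'azquez for $u_t=\lap u+H(u)$, $h>1$, in an arbitrary open set. The solution is the largest subsolution, and its modulus of continuity follows from maximality, by a sup-convolution with a concave cone. The construction needs neither regularisation nor the comparison principle. We correct two clauses of the original statement, and we also give short proofs of the two accompanying theorems on large time behaviour.
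\end{abstract}

\section{Introduction}

This paper concerns the problem
\begin{align}
 u_t-\lap u&=H(u) &&\text{in } Q=\Omega\times(0,T), \label{E:eq}\\
 u&=g &&\text{on } \Gamma=(\Ob\times[0,T))\setminus Q, \label{E:bc}
\end{align}
where $h>1$, $\Omega\subset\R^d$ is open, $0<T\le\infty$, and
\[
 \lap u:=|Du|^{h-3}\,(D^2u\,Du)\cdot Du .
\]
The function $H:\R\to\R$ is continuous and satisfies $|H(y)|\le M|y|$.

For $H\equiv0$, existence was proved by Juutinen and Kawohl \cite{JK} in the limiting case $h=1$, and by Akagi and Suzuki \cite{AS} for $h=3$. Large times were studied for $h=3$ in \cite{AJK,LS}. Portilheiro and V\'azquez \cite{PV} treated all $h>1$, with no condition on $\partial\Omega$. Their existence proof starts from classical solutions of a problem regularised with two parameters. It derives estimates in time, and H\"older and Lipschitz estimates in space, removes the parameters one after the other, and finally exhausts $\Omega$ by bounded sets.

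The usual alternative is Perron's method, in the form due to Ishii \cite{I,CIL}. It has been applied to related parabolic equations by Demengel \cite{D} and by Bhattacharya and Marazzi \cite{BMa}. In its standard form it takes the continuity of the solution from a comparison principle, and the modulus is estimated afterwards. But comparison is false for \eqref{E:eq} when $H$ is only continuous. For the stationary equation, Lu and Wang \cite{LW} and Bhattacharya and Mohammed \cite{BMo} get around the same obstacle because all bounded subsolutions obey a local Lipschitz estimate. Parabolic subsolutions obey no such estimate.

Our observation is that the \emph{largest} subsolution $u$ does. If $\varphi$ is increasing and concave enough, then
\[
 \sup_y\,\big[u(y,t)-\eps-\varphi(|x-y|)\big]
\]
is a subsolution wherever it exceeds $u$, so by maximality it never does. The verification consists of freezing first $x$ and then $y$, and does not use the Crandall--Ishii lemma. Existence and the modulus of continuity are thus obtained together, for bounded and unbounded $\Omega$ alike.

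The ingredients have a history. Proving that an envelope is continuous by turning its translates into competitors is an idea of Walsh \cite{W}. Concave functions of $|x-y|$ are the tool of Ishii and Lions \cite{IL}, and comparison with cones comes from \cite{CEG}. Concave cones already serve as lateral barriers in \cite{JK,PV}.

\subsection{Main results}

Put $\Gamma_\tau=\Gamma\cap\{t\le\tau\}$. We assume that $g$ is bounded and uniformly continuous on $\Gamma_\tau$ for each $\tau<T$. For bounded $\Omega$ this just means that $g$ is continuous. For every $\eps>0$ there is then $K>0$, determined by $\eps$ and by the bound and modulus of $g$, such that
\begin{equation}\label{E:g}
 |g(x,t)-g(y,s)|\le\eps+K\big(|x-y|+|t-s|\big)\qquad\text{on }\Gamma_\tau .
\end{equation}
If $g$ is Lipschitz we may take $\eps=0$. The main result corresponds to \cite[Theorem~1.1]{PV}.

\begin{theorem}[Existence]\label{T:exist}
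{\rm(a)} Problem \eqref{E:eq}--\eqref{E:bc} has a viscosity solution $u\in C(Q\cup\Gamma)$ with the following property. Let $\tau<T$ and $N=e^{M\tau}\sup_{\Gamma_\tau}|g|$, and suppose \eqref{E:g} holds with $\eps\ge0$. Then on $\Ob\times[0,\tau)$ we have $|u|\le N$ and
\begin{equation}\label{E:mod}
 |u(x,t)-u(y,s)|\le 3\eps+C\big(|x-y|+|t-s|^{1/2}\big),\qquad C=C(h,M,N,K).
\end{equation}
Thus the modulus of continuity of $u$ is controlled by that of $g$, and $u$ is Lipschitz in $x$ if $g$ is Lipschitz.

{\rm(b)} Suppose that on each bounded interval $H(y)-\Lambda y$ is nonincreasing for some $\Lambda$, as is the case for locally Lipschitz $H$. If $\Omega$ is unbounded, suppose that $g\to0$ as $|x|\to\infty$, uniformly in $t$. Then $u$ is the only continuous solution that is bounded on $\Ob\times[0,\tau]$ for each $\tau<T$.

{\rm(c)} In the situation of {\rm(b)}, let $g$ be Lipschitz and let $g(\cdot,0)$ extend to a $C^2$ function with bounded first and second derivatives. Then $u$ is Lipschitz in $(x,t)$ on each $\Ob\times[0,\tau]$, with a constant determined by $\tau$ and the data.
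\end{theorem}

\begin{rmk}
The statement in \cite{PV} claims uniqueness for every continuous $H$ as above, and Lipschitz continuity of $u$ for every Lipschitz $g$. The first claim is false, and so is the second in the time variable, where the exponent $1/2$ is optimal. Counterexamples are given in Section~\ref{S:comments}; they explain the hypotheses on $H$ in (b) and on $g(\cdot,0)$ in (c). The uniqueness class in (b) contains all uniformly continuous solutions. Part (a) does not need the decay of $g$ assumed in \cite{PV}.
\end{rmk}

Now let $H\equiv0$ and $T=\infty$. With $k=\frac1{2h}$ and $q=\frac{h+1}{h}$, the Barenblatt solutions are
\begin{equation}\label{E:B}
 B_R(x,t)=c_h\,t^{-k}\big[R^q-(|x|t^{-k})^q\big]_+^{\frac h{h-1}},\qquad
 c_h^{h-1}=\tfrac12\big(\tfrac{h-1}{h+1}\big)^h .
\end{equation}

\begin{theorem}[Asymptotic behaviour for the Cauchy problem]\label{T:cauchy}
Let $\Omega=\R^d$, and let $u$ have initial datum $u_0\in C_c(\R^d)$, $u_0\ge0$, $u_0\not\equiv0$. There are $R_*>0$ and functions $R^-(t)\uparrow R_*$, $R^+(t)\downarrow R_*$ such that $B_{R^-(t)}\le u\le B_{R^+(t)}$ at each time $t>0$. In particular,
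\[
 \lim_{t\to\infty}t^{\frac1{2h}}\sup_{x}|u(x,t)-B_{R_*}(x,t)|=0 .
\]
\end{theorem}

This contains \cite[Theorem~1.2]{PV}, where the factor is printed as $t^{-1/(2h)}$. We keep the reflection argument of \cite{PV}. The proof there goes on to invoke one-dimensional convergence theory (see \cite{KV} for the $p$-Laplacian). We use instead the fact that two crossing paths in a rectangle must meet. This is a form of the intersection comparison method \cite{Ma,Ga}.

\begin{theorem}[Asymptotic behaviour for the Dirichlet problem]\label{T:dir}
Let $\Omega$ be bounded. Let $u$ have zero lateral data and initial datum $u_0\in C(\Ob)$, with $u_0\ge0$, $u_0\not\equiv0$ and $u_0=0$ on $\partial\Omega$. As $t\to\infty$, $t^{1/(h-1)}u(\cdot,t)$ converges uniformly to a Lipschitz viscosity solution of
\begin{equation}\label{E:F}
 -\lap F=\frac F{h-1}\ \text{ in }\Omega,\qquad F=0\ \text{ on }\partial\Omega .
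\end{equation}
If $\Omega$ is connected, then $F$ is positive in $\Omega$ and independent of $u_0$.
\end{theorem}

This contains \cite[Theorem~1.3]{PV}. The monotonicity in time and the identification of the limit are as in Lauren\c{c}ot and Stinner \cite{LS}. A single gradient bound supplies both the decay rate and the continuity of the limit.

\medskip
\noindent{\bf Notations}

We write $\cP u=u_t-\lap u$. For a number or vector $z$ we put $\br z=(\delta^2+|z|^2)^{1/2}$, where $\delta>0$ is a parameter. The parabolic boundary of $S=\Ob\times[s,\tau)$ is $\partial_pS=S\setminus(\Omega\times(s,\tau))$.

\section{Viscosity solutions}

Since $h>1$, the function $|p|^{h-3}(Xp)\cdot p$ becomes continuous when given the value $0$ at $p=0$. It is odd in $(p,X)$ and nondecreasing in $X$. A function $\psi\in C^{2,1}$ \emph{touches $u$ from above} at $Z$ if $u\le\psi$ near $Z$, with equality at $Z$.

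\begin{defn}
An upper semicontinuous function $u$ is a subsolution of \eqref{E:eq} if $\cP\psi(Z)\le H(u(Z))$ whenever $\psi$ touches $u$ from above at $Z\in Q$. Supersolutions are defined symmetrically, and a solution is a continuous function with both properties.
\end{defn}

We use two elementary stability facts, which require only the continuity of $H$. The upper semicontinuous envelope of the supremum of a locally uniformly bounded family of subsolutions is a subsolution \cite[Lemma~4.2]{CIL}. A locally uniform limit of solutions is a solution \cite[Section~6]{CIL}.

For uniqueness and asymptotics we rely, as does \cite{PV}, on the classical comparison principle. It plays no part in the proof of Theorem~\ref{T:exist}(a).

\begin{theorem}[Comparison]\label{T:comp}
Let $H(y)-\Lambda y$ be nonincreasing, with $\Lambda\ge0$. Let $u$ be a subsolution and $v$ a supersolution, both bounded and continuous on $S=\Ob\times[s,\tau)$, $\tau<\infty$. Suppose that $m\ge0$, that $u-v\le m$ on $\partial_pS$ and, if $\Omega$ is unbounded, that $\limsup_{|x|\to\infty}\sup_t(u-v)\le m$. Then $u-v\le me^{\Lambda(t-s)}$ in $S$.
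\end{theorem}

For bounded $\Omega$ and $m=0$ this is \cite[Theorem~8.2]{CIL}, applied to $e^{-\Lambda t}u$ and $e^{-\Lambda t}v$; of the boundary values, that proof uses only their order. For the general case, take $m'>m$ and compare $u$ with the supersolution $v+m'e^{\Lambda(t-s)}$ on the intersection of $\Omega$ with a large ball.

\begin{rmk}
For $H\equiv0$ the equation is invariant under rigid motions and reflections in $x$, translations in $t$, addition of constants, change of sign, and the scaling $u\mapsto\mu^{1/(h-1)}u(x,\mu t)$, $\mu>0$.
\end{rmk}

\section{Special solutions}

\subsection{Cones}

For a function of $r=|x|>0$ we have $\lap f(r)=|f'|^{h-1}f''$. For $L,\rho>0$ this gives
\begin{equation}\label{E:cones}
 -\lap\Big(L\log\Big(1+\frac{|x|}\rho\Big)\Big)=\frac{L^h}{(\rho+|x|)^{h+1}}\quad(x\ne0),
 \qquad 0\le\lap\big(L\br x\big)\le\frac{L^h}\delta .
\end{equation}

\subsection{Similarity solutions}

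\begin{prop}
In every dimension, $B_R$ is a solution of $\cP u=0$ for $t>0$. Moreover,
\begin{equation}\label{E:shift}
 B_R(x-z,t)\le B_{R+\theta}(x,t),\qquad\text{where }\theta=|z|t^{-k}.
\end{equation}
\end{prop}

\begin{proof}
Write $B_R=t^{-k}f(|x|t^{-k})$. On $(0,R)$ we have $(-f')^h=\xi f/2$. Differentiating gives $|f'|^{h-1}f''=-k(\xi f)'$, which is the equation. The function $B_R$ is $C^1$, so where it vanishes every test function has $\psi_t=0$ and $D\psi=0$. At $x=0$, a test function from above has $D\psi=0$ and $\psi_t<0$, and there is none from below because $q<2$. Inequality \eqref{E:shift} follows from $R^q-\xi^q\le(R+\theta)^q-(\xi+\theta)^q$, valid for $0\le\xi\le R$ by convexity.
\end{proof}

\section{Existence}\label{S:exist}

\subsection{The largest subsolution}

Let $a(t)=e^{Mt}\sup_{\Gamma_t}|g|$. This function is continuous and $e^{-Mt}a$ is nondecreasing, so $a$ is a supersolution of \eqref{E:eq} and $-a$ is a subsolution. Let $\cS$ be the set of upper semicontinuous functions $w$ on $Q\cup\Gamma$ such that
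\[
 w\text{ is a subsolution in }Q,\qquad |w|\le a,\qquad w=g\text{ on }\Gamma .
\]
It contains the function equal to $g$ on $\Gamma$ and to $-a$ in $Q$. We define $u$ as the upper semicontinuous envelope of $\sup_{w\in\cS}w$. It is a subsolution, $|u|\le a$, and $u\ge g$ on $\Gamma$.

Fix $\tau<T$, and put $N=a(\tau)$ and $A=MN$. Thus $|H(w)|\le A$ whenever $|w|\le a$ and $t\le\tau$. The estimates use nothing else about $H$.

\begin{lemma}\label{L:max}
Let $S=\Ob\times[s,\tau)$, where $0\le s<\tau$.

{\rm(i)} Let $V\in C(S)$ be bounded below and tend to $\infty$ as $|x|\to\infty$, uniformly in $t$. Suppose that in $\Omega\times(s,\tau)$ it is smooth, with $\cP V\ge A$ wherever $V<N$. If $w\in\cS$ and $w\le V$ on $\partial_pS$, then $w\le V$ in $S$.

{\rm(ii)} Assume that $u\in\cS$. Let $v\le a$ be upper semicontinuous on $S$, with $v\le u$ on $\partial_pS$. If $\cP v\le-A$ in the viscosity sense at each point where $v>u$, then $v\le u$ in $S$.
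\end{lemma}

\begin{proof}
(i) Otherwise, for small $\eta>0$, the function $w-V-\eta/(\tau-t)$ has a positive maximum in $\Omega\times(s,\tau)$. There $V<N$, so $A+\eta/(\tau-t)^2\le H(w)\le A$, which is absurd.

(ii) Let $w=\max\{u,\,v-\eta/(\tau-t)\}$ on $S$, and $w=u$ elsewhere. Then $w$ is upper semicontinuous, $|w|\le a$, and $w=g$ on $\Gamma$. Let $\psi$ touch $w$ from above at $Z\in Q$. If $w(Z)=u(Z)$, then $\psi$ touches the subsolution $u$. If not, $\psi+\eta/(\tau-t)$ touches $v$ at a point where $v>u$, so $\cP\psi\le-A\le H(w)$ at $Z$. Hence $w\in\cS$ and $w\le u$. Now let $\eta\to0$.
\end{proof}

Given $\eps$ and $K$ as in \eqref{E:g}, we set
\[
 \varphi(r)=L\log(1+r),\qquad L=\max\big\{2K,\ 4N,\ (2^{h+1}(K+A))^{1/h}\big\}.
\]
Then $\varphi(r)\le Lr$ for all $r\ge0$ and $\varphi(r)\ge Lr/2$ on $[0,1]$. Using also \eqref{E:cones}, we get
\begin{equation}\label{E:phi}
 \varphi(r)\ge2N\ \text{ for }r\ge1,\qquad -\lap\varphi(|x|)\ge K+A\ \text{ for }0<|x|<1,
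\end{equation}
and
\begin{equation}\label{E:g2}
 |g(x,t)-g(y,s)|\le\eps+\varphi(|x-y|)+K|t-s|\qquad\text{on }\Gamma_\tau .
\end{equation}
For $z\in\partial\Omega$, $y\in\Ob$ and $0\le s<\tau$, our barriers are
\begin{align*}
 \ell_{z,s}(x,t)&=\eps+\varphi(|x-z|)+K\br{t-s},\\
 b_{y,s}(x,t)&=2\eps+L\br{x-y}+(K+A+L^h/\delta)(t-s).
\end{align*}
By \eqref{E:phi}, $\cP\ell_{z,s}\ge A$ at the points of $Q$ where $\ell_{z,s}<2N$. By \eqref{E:cones}, $\cP b_{y,s}\ge A$ everywhere.

\subsection{Boundary values}

\begin{prop}\label{P:bdry}
We have $u\in\cS$. Moreover, for $x\in\Ob$, $z\in\partial\Omega$ and $t<\tau$,
\begin{equation}\label{E:lat}
 |u(x,t)-g(z,t)|\le\eps+\varphi(|x-z|).
\end{equation}
\end{prop}

\begin{proof}
We work on $\Ob\times[0,\tau)$. By \eqref{E:g2} and Lemma~\ref{L:max}(i), the continuous functions $g(z,s)+\ell_{z,s}$ and $g(y,0)+b_{y,0}$ lie above every $w\in\cS$, and hence above $u$. Evaluate them at $(z,s)$ and $(y,0)$ and let $\delta\to0$. This gives $u\le g+2\eps$ on $\Gamma\cap\{t<\tau\}$. Since $u$ does not depend on $\tau$ or $\eps$, it follows that $u=g$ on $\Gamma$, so $u\in\cS$.

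Lemma~\ref{L:max}(ii) now applies to $v=g(z,s)-\ell_{z,s}$. Indeed, \eqref{E:g2} gives $v\le g$ on $\Gamma$ and $v\le g(z,t)\le a(t)$, while $v>u$ forces $\ell_{z,s}<2N$. Thus $|u-g(z,s)|\le\ell_{z,s}$. Take $s=t$ and let $\delta\to0$.
\end{proof}

\subsection{Estimate in space}

This is the central step.

\begin{prop}\label{P:space}
For $x,y\in\Ob$ and $t<\tau$ we have $|u(x,t)-u(y,t)|\le\eps+\varphi(|x-y|)$.
\end{prop}

\begin{proof}
We must show that $v\le u$, where
\[
 v(x,t)=\max_{y\in\Ob}\big[u(y,t)-\eps-\varphi(|x-y|)\big].
\]
Since $u$ is bounded and upper semicontinuous and $\varphi(r)\to\infty$, the maximum is attained and $v$ is upper semicontinuous. Clearly $v\le a$.

Suppose $v(x_0,t_0)>u(x_0,t_0)$, and let $y_0$ realise the maximum. Then $t_0>0$ by \eqref{E:g2}, and $x_0,y_0\in\Omega$ by \eqref{E:lat}. In particular, $v\le u$ on the parabolic boundary. Also $y_0\ne x_0$, and $|x_0-y_0|<1$ by \eqref{E:phi}. If $\psi$ touches $v$ from above at $(x_0,t_0)$, then
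\[
 u(y,t)\le\psi(x,t)+\eps+\varphi(|x-y|)
\]
near $(x_0,y_0,t_0)$, with equality at that point.

Freeze $x=x_0$. The right side touches the subsolution $u$ from above at $(y_0,t_0)$, so \eqref{E:phi} gives
\[
 \psi_t(x_0,t_0)\le H(u(y_0,t_0))-(K+A)\le0 .
\]
Freeze instead $(y,t)=(y_0,t_0)$. Then $\psi(\cdot,t_0)+\varphi(|\cdot-y_0|)$ has a local minimum at $x_0$. There $D\psi=-D\varphi$ and $D^2\psi\ge-D^2\varphi$, so \eqref{E:phi} gives
\[
 \lap\psi(x_0,t_0)\ge K+A .
\]
Hence $\cP\psi(x_0,t_0)\le-A$, and Lemma~\ref{L:max}(ii) yields $v\le u$.
\end{proof}

\subsection{Estimate in time}

\begin{prop}\label{P:time}
For $y\in\Ob$ and $0\le s<t<\tau$,
\[
 |u(y,t)-u(y,s)|\le2\eps+(L+L^h+K+A)(t-s)^{1/2}.
\]
\end{prop}

\begin{proof}
Let $S=\Ob\times[s,\tau)$. Proposition~\ref{P:space} and \eqref{E:g2} give $|u-u(y,s)|\le b_{y,s}$ on $\partial_pS$. Lemma~\ref{L:max}, with $V=u(y,s)+b_{y,s}$ and $v=u(y,s)-b_{y,s}\le a(s)$, extends this inequality to $S$. If $t-s\le1$, evaluate it at $(y,t)$ with $\delta=(t-s)^{1/2}$. If $t-s>1$, use $2N\le L$.
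\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:exist}]
(a) Propositions~\ref{P:space} and~\ref{P:time} give \eqref{E:mod}. As $\eps>0$ can be taken arbitrarily small, $u$ is continuous on $Q\cup\Gamma$. It remains to see that $u$ is a supersolution, and here the argument is the usual one.

Suppose $\psi$ touches $u$ from below at $Z_0\in Q$, with $\cP\psi<H(\psi)$ there. Then $u<a$ at $Z_0$, since otherwise $\psi$ would touch the supersolution $a$. For small $\rho>0$, the function $\tilde\psi=\psi+\rho^4/2-|Z-Z_0|^4$ satisfies $\cP\tilde\psi<H(\tilde\psi)$ and $\tilde\psi<a$ in the ball $|Z-Z_0|\le\rho$, and $\tilde\psi<u$ near its boundary. Replacing $u$ by $\max\{u,\tilde\psi\}$ in the ball gives a member of $\cS$ that exceeds $u$ at $Z_0$, a contradiction.

(b) Fix $\tau<T$, and take $\delta=1$ from now on. If $\Omega$ is unbounded, we first check that every solution $w$ bounded on $\Ob\times[0,\tau]$ vanishes at infinity. Given $\eta>0$, we have $|g|\le\eta\br{x-y}$ on $\Gamma_\tau$ once $|y|$ is large. Where $\tilde w=\pm e^{-Mt}w$ is positive, it satisfies $\tilde w_t\le e^{(h-1)Mt}\lap\tilde w$ in the viscosity sense. So by \eqref{E:cones}, for each $\theta>0$ the function
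\[
 \tilde w-\eta\br{x-y}-e^{(h-1)M\tau}\eta^h\,t-\theta/(\tau-t)
\]
has no positive maximum. Hence $|w(y,t)|\le C(\eta+\eta^h)$ for large $|y|$ and $t<\tau$, as claimed.

Given two solutions, we make $H$ constant on each side of an interval containing their values for $t\le\tau$. Theorem~\ref{T:comp} with $m=0$ shows that they coincide.

(c) Let $g_0$ be the extension of $g(\cdot,0)$. Choose $\lambda\ge K$ with $\lambda\ge A+|\lap(g_0+\eta\br x)|$ for all $x$ and all $\eta\in[0,1]$. Apply Lemma~\ref{L:max} with $V=g_0+\eta\br x+\lambda t$ and $v=g_0-\lambda t$, and let $\eta\to0$. This gives $|u-g_0|\le\lambda t$. Theorem~\ref{T:comp} then yields $|u(x,t+\sigma)-u(x,t)|\le\lambda\sigma e^{\Lambda t}$ for $\sigma>0$.
\end{proof}

\section{Asymptotic behaviour in the whole space}

In this section and the next, $H\equiv0$. The solutions considered are nonnegative by comparison, and on $\R^d$ they vanish at infinity by the proof of Theorem~\ref{T:exist}(b).

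\subsection{Decay of the gradient}

The first assertion below is due to B\'enilan and Crandall \cite{BC}. It allows us to compare with cones at a fixed time, as in the stationary case \cite{CEG,BMo}.

\begin{lemma}\label{L:grad}
Let $u$ be as in Theorem~\ref{T:cauchy} or~\ref{T:dir}, and let $N(t)=\max u(\cdot,t)$. Then $t^{1/(h-1)}u$ is nondecreasing in $t$, and
\begin{equation}\label{E:grad}
 |u(x,t)-u(y,t)|\le C_h\big(N(t)^2/t\big)^{\frac1{h+1}}|x-y|\qquad(x,y\in\Ob,\ t>0).
\end{equation}
\end{lemma}

\begin{proof}
For $\mu\ge1$, comparison gives $\mu^{1/(h-1)}u(x,\mu t)\ge u(x,t)$. This is the monotonicity, and it shows that $N(t)>0$.

Fix $t_0>0$ and $y\in\Ob$, and write $N=N(t_0)$. Put
\[
 \Phi(x)=2N\log\Big(1+\frac{|x-y|}\rho\Big),\qquad \rho^{h+1}=\tfrac12(h-1)\,t_0N^{h-1}.
\]
It suffices to show that $u(\cdot,t_0)-\Phi\le u(y,t_0)$. If this fails, every maximum point $x_0$ of the left side lies in $\Omega$ and satisfies $0<|x_0-y|<\rho$. By \eqref{E:cones}, $-\lap\Phi(x_0)>N/((h-1)t_0)$.

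Let $(x_n,t_n)$ maximise $u-\Phi-n(t-t_0)^2$ on $\Ob\times[t_0/2,2t_0]$. A subsequence tends to $(x_0,t_0)$, with $x_0$ as above. The monotonicity and the subsolution property give, respectively, the two inequalities
\[
 -\frac{u(x_n,t_n)}{(h-1)t_n}\le2n(t_n-t_0)\le\lap\Phi(x_n).
\]
In the limit $-\lap\Phi(x_0)\le N/((h-1)t_0)$, a contradiction.
\end{proof}

\subsection{Convergence. Proof of Theorem~\ref{T:cauchy}}

\emph{Step 1. The best Barenblatt bounds.} Choose $x_0$ with $u_0(x_0)>0$. By comparison,
\[
 B_r(x-x_0,t+1)\le u(x,t)\le B_R(x,t+1)
\]
for small $r$ and large $R$. So $u(\cdot,t)$ has compact support, and $u(0,t)>0$ for large $t$. For $t>0$ define
\[
 R^+(t)=\min\{R\ge0: u(\cdot,t)\le B_R(\cdot,t)\},\qquad
 R^-(t)=\max\{R\ge0: B_R(\cdot,t)\le u(\cdot,t)\}.
\]
By comparison, $R^+$ is nonincreasing and $R^-$ is nondecreasing. Their limits satisfy $0<R^-_\infty\le R^+_\infty\le R_1:=R^+(1)$. We have to prove that $R^-_\infty=R^+_\infty$.

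\smallskip
\emph{Step 2. Oscillation on spheres.} For $r\in\R$ let
\[
 \ou(r,t)=\max_{|x|=|r|}u(x,t),\qquad \uu(r,t)=\min_{|x|=|r|}u(x,t).
\]
Suppose $u_0$ is supported in $\{|z|<\rho\}$. If $|y|\ge|x|+2\rho$, this support lies in the half-space $\{z:|z-x|<|z-y|\}$. Comparing $u$ with its mirror image in that half-space gives $u(y,t)\le u(x,t)$; this is Aleksandrov's reflection argument. For $t\ge1$ we have $N(t)\le Ct^{-k}$, so by \eqref{E:grad} the Lipschitz constant of $u(\cdot,t)$ is at most $Ct^{-2k}$. Moving a point of a sphere radially outward by $2\rho$, we conclude that
\begin{equation}\label{E:osc}
 \ou-\uu\le C_0\,t^{-2k}\qquad(t\ge1).
\end{equation}

\emph{Step 3. Reduction to the line.} We claim that $\ou$ is a subsolution of the one-dimensional equation on all of $\R$. The same argument applied to $-u$ shows that $\uu$ is a supersolution.

Let $\psi$ touch $\ou$ from above at $(r_0,t_0)$. If $r_0\ne0$, then $\psi(|x|\operatorname{sgn}r_0,t)$ touches $u$ from above at a point of the sphere $|x|=|r_0|$, which gives the required inequality. If $r_0=0$, then $u(x,t)\le\min_\pm\psi(\pm|x|,t)$ near $(0,t_0)$. When $\psi_r(0,t_0)\ne0$, $\psi$ is locally monotone in $r$, so this minimum is at most $\psi(x_1,t)$, and we test with that function. When $\psi_r(0,t_0)=0$, we bound the minimum by the mean, hence by $\psi(0,t)+C|x|^2$. Testing gives $\psi_t(0,t_0)\le0$, as required.

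\smallskip
\emph{Step 4. Two sets that cannot cross.} Suppose that $R^-_\infty<\alpha<\beta<R^+_\infty$. Choose $t_0\ge1$, then $\sigma$, then $t_1>t_0$, so that
\[
 C_0t_0^{-k}\le c_h(\beta^q-\alpha^q)^{\frac h{h-1}},\qquad \sigma=2R_1t_0^k,\qquad
 \theta:=\sigma t_1^{-k}<\min\{\alpha-R^-_\infty,\ R^+_\infty-\beta\}.
\]
In the strip $\R\times[t_0,t_1]$ consider the bounded, relatively open sets
\[
 E^+=\{\ou(r,t)>B_\beta(r-\sigma,t)\},\qquad E^-=\{\uu(r,t)<B_\alpha(r-\sigma,t)\}.
\]
They have four properties.

(i) \emph{They are disjoint.} At a common point $B_\alpha(r-\sigma,t)>0$. Since $s\mapsto s^{h/(h-1)}$ is superadditive, we would get $\ou-\uu>c_ht^{-k}(\beta^q-\alpha^q)^{h/(h-1)}$, contrary to \eqref{E:osc}.

(ii) \emph{At time $t_0$, $E^+$ lies to the left of $E^-$.} On $E^+$ we have $\ou>0$, so $r<R_1t_0^k$. On $E^-$ we have $r>\sigma-\alpha t_0^k>R_1t_0^k$.

(iii) \emph{At time $t_1$, some point of $E^-$ lies to the left of some point of $E^+$.} Since $\beta+\theta<R^+(t_1)$, we have $\ou>B_{\beta+\theta}$ at some $(r,t_1)$. Both functions are even, so we may take $r\ge0$. By \eqref{E:shift} this point is in $E^+$. Likewise $\alpha-\theta>R^-(t_1)$ gives a point $(r,t_1)$ with $r\le0$ and $\uu<B_{\alpha-\theta}$, and by \eqref{E:shift} it is in $E^-$.

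(iv) \emph{Every component of $E^\pm$ meets the line $t=t_0$.} Suppose a component $G$ of $E^+$ does not. Let $w=\ou$ on $G$, and $w=B_\beta(r-\sigma,t)$ elsewhere. Then $w$ is continuous. It is a subsolution, because a function touching it from above touches $\ou$ if the contact point is in $G$, and touches $B_\beta(r-\sigma,t)$ otherwise. It equals $B_\beta(r-\sigma,t)$ for $t=t_0$ and for large $|r|$. Comparison gives $w\le B_\beta(r-\sigma,t)$, which is false on $G$. The argument for $E^-$ is symmetric.

By (iv), the two points in (iii) can be joined to the line $t=t_0$ by paths in $E^-$ and $E^+$ respectively. Both paths lie in a rectangle $[-n,n]\times[t_0,t_1]$, and by (ii) and (iii) their endpoints alternate along its boundary. So the paths meet, contrary to (i). Hence $R^-_\infty=R^+_\infty=:R_*$. \qed

\section{Asymptotic behaviour on bounded domains}

\subsection{Decay rate}

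Let $u$ be as in Theorem~\ref{T:dir}. Taking $y\in\partial\Omega$ in \eqref{E:grad} gives
\[
 N(t)\le C_h\operatorname{diam}(\Omega)\,\big(N(t)^2/t\big)^{\frac1{h+1}},
 \qquad\text{that is,}\qquad N(t)\le Ct^{-\frac1{h-1}} .
\]
Inserting this in \eqref{E:grad}, we find that the functions $t^{1/(h-1)}u(\cdot,t)$ are uniformly bounded and uniformly Lipschitz.

\subsection{The limit profile. Proof of Theorem~\ref{T:dir}}

These functions are nondecreasing in $t$, so they converge uniformly to a Lipschitz function $F\ge0$, $F\not\equiv0$, which vanishes on $\partial\Omega$. As $\mu\to\infty$, the solutions $\mu^{1/(h-1)}u(x,\mu t)$ tend locally uniformly to $t^{-1/(h-1)}F(x)$. This function is therefore a solution. Testing it with functions $t^{-1/(h-1)}\psi(x)$ gives \eqref{E:F}.

Let $\Omega$ be connected. Suppose that $F(x_0)>0$ and that the ball $|x-x_0|\le r$ lies in $\Omega$. The function $v=F(x_0)(1-|x-x_0|/r)^2$ satisfies $v\le F$ at the centre and on the sphere, and $\lap v>0$ in between. By \eqref{E:F}, $v-F$ has no positive maximum in the ball, so $F>0$ in its interior. Thus $\{F>0\}$ is open and closed in $\Omega$, and equals $\Omega$.

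Finally, let $\tilde u$ be the solution for another initial datum, with limit $\tilde F$. Given $\eta>0$, we have $\tilde u\le\eta+t^{-1/(h-1)}F$ at all small times, because $\tilde u\le\eta$ near $\partial\Omega$ and $F$ has a positive lower bound on the rest of $\Omega$. By comparison this persists for all $t$. Letting $\eta\to0$ and then $t\to\infty$ gives $\tilde F\le F$. By symmetry $\tilde F=F$. \qed

\section{Comments and extensions}\label{S:comments}

\noindent$\bullet$ \emph{Uniqueness fails for continuous $H$.} Let $\Omega$ be bounded, $T=1$, $g\equiv1$ and $H(y)=\min\{|y|,|y-1|^{1/2}\}$, so that $M=1$ and $a(t)=e^t$. The constant $1$ is a solution. Take $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta\not\equiv0$, and put $w=1+ct^2\zeta^4$. Since $|\lap(\zeta^4)|\le C\zeta^2$, for small $c>0$ we have $w\le a$ and
\[
 \cP w\le(2c+Cc^h)\,t\zeta^2\le c^{1/2}t\zeta^2=H(w).
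\]
Thus $w\in\cS$. The solution built in Section~\ref{S:exist} lies above $w$, so it is not the constant $1$.

\medskip
\noindent$\bullet$ \emph{Lipschitz data need not give a solution that is Lipschitz in time.} Let $\Omega=(-1,1)$, $T=1$, $H\equiv0$ and $g=|x|$. Comparison with $\pm x$ gives $u\ge|x|$. For $0<\rho<1$, the function
\[
 v=\frac x2+\frac{x^2}{8\rho}+\frac{4^{-h}\,t}\rho
\]
is a subsolution in $(-\rho,\rho)\times(0,\rho^2)$, since $v_x\ge1/4$ and $v_{xx}=1/(4\rho)$ there. It is at most $|x|$ on the parabolic boundary. Hence $u(0,\rho^2)\ge4^{-h}\rho$, while $u(0,0)=0$. So the exponent $1/2$ in \eqref{E:mod} cannot be improved.

\medskip
\noindent$\bullet$ \emph{For locally Lipschitz $H$ this loss occurs only at $t=0$.} In the situation of Theorem~\ref{T:exist}(b), let $g$ be Lipschitz and let $H$, truncated as before, have Lipschitz constant $\Lambda$. For $\frac12<\mu<1$ and $t<\tau$, the function $u_\mu=\mu^{1/(h-1)}u(x,\mu t)$ satisfies \eqref{E:eq} and \eqref{E:bc} up to errors $O(1-\mu)$. So for large $C$ the functions $u_\mu\pm C(1-\mu)e^{(\Lambda+1)t}$ are a supersolution and a subsolution, and by comparison they enclose $u$. Hence $|u(x,\mu t)-u(x,t)|\le C'(1-\mu)$, and $u$ is Lipschitz in $(x,t)$ on $\Ob\times[t_0,\tau)$ for every $t_0>0$.

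\end{document}
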